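# A short proof of the Kim–Lim estimates for the space-time fractional diffusion-wave kernel

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be the fundamental solution of $\partial_t^\alpha u=-(-\Delta)^\beta u$ on $\mathbb R^d$, with $0<\alpha<2$ and $\beta>0$. Kim and Lim found the behaviour of $p$ and of its classical and fractional derivatives at zero and at infinity, using Fox $H$-functions. We derive their results directly from the Fourier symbol, by integration by parts and the recurrence of the Mittag-Leffler function. The proof is the same in every dimension and gives the leading constants. It also identifies the exceptional parameters for which the lower bounds, as originally printed, are false.

## 1. Introduction

### Known results

Kim and Lim [KL, Theorems 2.1, 2.3, 2.4] estimate $D_x^n(-\Delta)^\gamma\mathbb D_t^\sigma p$ for $\alpha\in(0,2)$, $\beta>0$, $\sigma\in\mathbb R$ and $\gamma\in[0,\beta]$. When $\alpha=1$ and $\sigma=0$ they allow all $\gamma\ge0$. They give two-sided estimates for $n=0$, upper bounds for $n\ge1$, and exponential decay for integer $\beta$.

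Their proof writes $p$ as a Fox $H$-function and expands it by residues, with separate cases for colliding poles. It quotes Braaksma's theorem [B] for the exponential decay. It then verifies the Fourier transform in four cases, using Bessel and hypergeometric integrals.

Mellin transforms and $H$-functions also underlie the earlier results for $\beta=1$ [EK] and $\alpha=1$ [JY], and the later kernel asymptotics in [KSZ], [K] and [CLX]. The proofs I know that avoid them cover only part of the theorem:

- Deng and Schilling [DS] obtain exact asymptotics of $p$ for $\alpha,\beta\in(0,1)$ by subordination.
- Abdelhakim [A1] obtains upper bounds for $n=\gamma=0$, $\sigma<1$ and $2\beta>(d-1)/2$, using Bessel expansions. In [A2] he proves $L^q$ bounds for all $\beta>0$.

### What is new

The contribution is a short proof of the whole result, contained in Sections 3 and 4. It uses no $H$-functions, Mellin inversion, residue expansions, Bessel functions or subordination.

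One lemma gives all the power and logarithmic estimates, for all derivatives at once. Cauchy's inequality replaces Braaksma's theorem. The kernel is defined by its Fourier transform, so that transform needs no verification. The facts needed about the Mittag-Leffler function are proved below from Hankel's formula for $1/\Gamma$.

The proof also removes the assumption $\sigma+\alpha\in\mathbb N$ that [KL] needs when $d=1$ and $\gamma=\beta$, and it applies to all $\gamma\ge0$.

The statement in [KL] needs two corrections. (Statements and numbering refer to the arXiv version.)

1. Some lower bounds fail at exceptional parameters. For the Gaussian kernel in $d=5$, Theorem 2.1(v) there asserts $|\Delta p|\sim t|x|^{-9}$ at infinity, and Theorem 2.3(ii) asserts $p\sim t^{-2}|x|^{-1}$ at zero. We prove every upper bound of [KL], and every lower bound for exactly those parameters for which it is true.
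2. If $\sigma+\alpha\notin\mathbb N$, then $(-\Delta)^\beta\mathbb D_t^\sigma p$ contains a Dirac mass at the origin. Its estimates must be read on $x\ne0$.

The tools are classical. Lemma 2 refines the standard kernel bound for Mikhlin-type symbols [S, Ch. VI]. The exponential decay is proved by an argument of Gelfand–Shilov type [GS, Ch. IV]. The Mittag-Leffler recurrence and a cutoff at frequency $1/|x|$ already appear in [A1].

## 2. The theorem

Write $\mathbb N=\{1,2,\dots\}$, $\mathbb Z_+=\mathbb N\cup\{0\}$ and $\mathcal Ff(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$. Implied constants may depend on the parameters and on orders of differentiation or expansion, but not on $t,x,\xi,\lambda$.

Let $I^\tau u(t)=\Gamma(\tau)^{-1}\int_0^t(t-r)^{\tau-1}u(r)\,dr$ for $\tau>0$. The Riemann–Liouville operator is $\mathbb D_t^\sigma=\partial_t^{\,l}I^{l-\sigma}$, where $l$ is the least element of $\mathbb Z_+$ with $l>\sigma$.

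Put
$$
g(\sigma)=\frac1{\Gamma(1-\sigma)},\qquad
e_\sigma(\lambda)=E_{\alpha,1-\sigma}(-\lambda)=\sum_{j\ge0}g(\sigma-j\alpha)(-\lambda)^j .
$$
The zeros of $g$ are the points of $\mathbb N$, and they are simple. The series gives the recurrence
$$
e_\sigma(\lambda)=g(\sigma)-\lambda\,e_{\sigma-\alpha}(\lambda).\tag{1}
$$
Define the tempered distributions
$$
P_{\gamma,\sigma}(t,\cdot)=\mathcal F^{-1}\big[\,|\xi|^{2\gamma}t^{-\sigma}e_\sigma(t^\alpha|\xi|^{2\beta})\big],\qquad p=P_{0,0}.
$$
We state the estimates in terms of
$$
M=|x|^{2\beta}t^{-\alpha},\qquad s=\frac{d+2\gamma}{2\beta},\qquad
Q_\mu=t^\sigma|x|^{d+2\gamma+|\mu|}\,\partial_x^\mu P_{\gamma,\sigma}(t,x),
$$
where $x\neq0$ and $\mu$ is a multi-index.

Call $k\in\mathbb N$ *admissible* if $\sigma+j\alpha\in\mathbb N$ for all integers $1\le j<k$. Thus $k=1$ is always admissible, $k=2$ is admissible if $\sigma+\alpha\in\mathbb N$, and every $k$ is admissible if $\alpha=1$ and $\sigma=0$. Given $k$, set
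$$
\kappa=(-1)^{k-1}g(\sigma+k\alpha),\qquad
\Phi_u(M)=\begin{cases}M^u,&u<k,\\ M^k(1+|\ln M|),&u=k,\\ M^k,&u>k.\end{cases}
$$

Finally, let $\omega=|S^{d-1}|/(2\beta(2\pi)^d)$. For $\gamma>-d/2$, let $A(\gamma)$ be the Riesz constant:
$$
\mathcal F^{-1}|\xi|^{2\gamma}=A(\gamma)|x|^{-d-2\gamma}\quad(x\ne0),\qquad A(\gamma)=0\iff\gamma\in\mathbb Z_+ .\tag{2}
$$
We verify (2) in Section 3. The classical value $A(\gamma)=4^\gamma\pi^{-d/2}\Gamma(\frac d2+\gamma)/\Gamma(-\gamma)$ will not be needed.

**Theorem.** *Let $d\ge1$, $\alpha\in(0,2)$, $\beta>0$, $\gamma\ge0$ and $\sigma\in\mathbb R$, and let $k$ be admissible. Then $P_{\gamma,\sigma}$ is smooth for $t>0$, $x\ne0$, and the following hold.*

**(a) Large $M$.** *Let $b_j=(-1)^jg(\sigma-j\alpha)A(\gamma+j\beta)$. For $N\in\mathbb Z_+$ and $M\ge1$,*
$$
Q_0=\sum_{0\le j<N}b_jM^{-j}+O(M^{-N}).
$$
*If $b_j=0$ for all $0\le j<N$, then $|Q_\mu|\lesssim M^{-N}$ for every $\mu$.*

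**(b) Small $M$.** *For $M\le1$,*
$$
|Q_0|\lesssim\Phi_s(M),\qquad |Q_\mu|\lesssim\Phi_{s+1/\beta}(M)\quad(\mu\ne0).
$$
*Moreover,*
$$
\lim_{M\to0}\frac{Q_0}{\Phi_s(M)}=L:=
\begin{cases}
\omega\pi\, g(\sigma+\alpha s)/\sin\pi s,&s<k,\\
\omega\kappa,&s=k,\\
\kappa A(\gamma-k\beta),&s>k.
\end{cases}
$$
*At an integer $s<k$, the first expression is a quotient of two simple zeros and stands for its nonzero limit.*

**(c) Exponential decay.** *If $\beta\in\mathbb N$ and $\gamma\in\mathbb Z_+$, then for each $\mu$ there is $c>0$ such that*
$$
|Q_\mu|\lesssim\exp\big(-cM^{1/(2\beta-\alpha)}\big)\qquad(M\ge1).
$$

**(d) Identification.** *If $\gamma<k\beta$, then $P_{\gamma,\sigma}(t,\cdot)\in L^1(\mathbb R^d)$. In particular, $p(t,\cdot)\in L^1$. For all $t>0$ and $x\ne0$ we have $\mathbb D_t^\sigma p(t,x)=P_{0,\sigma}(t,x)$, so that $P_{\gamma,\sigma}=(-\Delta)^\gamma\mathbb D_t^\sigma p$. Finally,*
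$$
P_{\beta,\sigma}=g(\sigma+\alpha)\,t^{-\sigma-\alpha}\delta_0-P_{0,\sigma+\alpha}.\tag{3}
$$

Section 5 reads off the statements of [KL] from this theorem.

## 3. Two lemmas

The first lemma is classical; compare [P, §1.2].

**Lemma 1.** *There is a sector $\Sigma=\{|\arg\lambda|<\varepsilon\}$ such that, for each $\sigma\in\mathbb R$,*
$$
|e_\sigma(\lambda)|\le Ce^{C|\lambda|^{1/\alpha}}\ \text{ on }\mathbb C,\qquad
|e_\sigma(\lambda)|\le \frac{C}{1+|\lambda|}\ \text{ on }\Sigma,\tag{4}
$$
$$
\int_0^\infty\lambda^{u-1}e_\sigma(\lambda)\,d\lambda=\frac{\pi\,g(\sigma+\alpha u)}{\sin\pi u}\qquad(0<u<1).\tag{5}
$$

*Proof.* Since $\alpha<2$, we can fix $\theta$ with $\pi/2<\theta<\min(\pi,\pi/\alpha)$. Let $H_\rho$ be the contour that comes in along $\arg z=-\theta$, follows $|z|=\rho$ counterclockwise, and leaves along $\arg z=\theta$. Hankel's formula reads $g(\sigma)=\frac1{2\pi i}\int_{H_\rho}e^zz^{\sigma-1}dz$. Summing a geometric series gives
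$$
e_\sigma(\lambda)=\frac1{2\pi i}\int_{H_\rho}e^zz^{\sigma-1}\frac{z^\alpha}{z^\alpha+\lambda}\,dz\qquad(|\lambda|<\rho^\alpha).
$$
If $\rho^\alpha=1+2|\lambda|$, the last fraction has modulus at most $2$, so the integral is $O(e^{2\rho})$. This is the first bound.

Now take $\rho=1$ and $\varepsilon=(\pi-\alpha\theta)/2$. For $z\in H_1$ and $\lambda\in\Sigma$, the angle between $z^\alpha$ and $\lambda$ is at most $\pi-\varepsilon$. Hence $|z^\alpha+\lambda|\gtrsim1+|\lambda|$. The representation therefore extends analytically to $\Sigma$ and gives the second bound.

For (5), apply Fubini's theorem, Euler's integral $\int_0^\infty\frac{\lambda^{u-1}}{w+\lambda}\,d\lambda=\frac{\pi w^{u-1}}{\sin\pi u}$ with $w=z^\alpha$, and Hankel's formula. ∎

For $a\in\mathbb R$, let $\mathcal S^a$ be the class of even functions $m\in C^\infty(\mathbb R^d\setminus\{0\})$ such that
$$
|\partial^\nu m(\xi)|\le C_\nu|\xi|^{a-|\nu|}\qquad\text{for all }\xi\ne0\text{ and all }\nu.
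$$
For all real $\gamma$ and $\sigma$,
$$
m_{\gamma,\sigma}(\xi):=|\xi|^{2\gamma}e_\sigma(|\xi|^{2\beta})\in\mathcal S^a\qquad\text{whenever }\ 2\gamma-2\beta\le a\le2\gamma.\tag{6}
$$
Indeed, (4) and Cauchy's inequality on discs of radius comparable to $\lambda$ give $|\lambda^je_\sigma^{(j)}(\lambda)|\lesssim(1+\lambda)^{-1}$ for $\lambda>0$. By the chain rule, $\partial^\nu m_{\gamma,\sigma}$ is a finite sum of terms $h(\xi)\lambda^je_\sigma^{(j)}(\lambda)$, where $\lambda=|\xi|^{2\beta}$ and $h$ is smooth off the origin and homogeneous of degree $2\gamma-|\nu|$. This proves (6).

All kernel estimates below come from one observation. If $f$ is tempered and $\partial_j^Nf\in L^1$ for $j=1,\dots,d$, then each $x_j^N\mathcal F^{-1}f$ is continuous and bounded by $\|\partial_j^Nf\|_1$. So $\mathcal F^{-1}f$ is continuous off the origin, and
$$
|\mathcal F^{-1}f(x)|\le\big(\sqrt d/|x|\big)^N\max_j\|\partial_j^Nf\|_1 .\tag{7}
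$$

**Lemma 2.** *Let $a\in\mathbb R$ and let $m\in\mathcal S^a$ be locally integrable on $\mathbb R^d$. Then $K=\mathcal F^{-1}m$ is smooth off the origin. With $R=1/|x|$,*
$$
|x|^{|\mu|}\partial^\mu K(x)=\frac{\mathbf 1_{\mu=0}}{(2\pi)^d}\int_{|\xi|<R}m\,d\xi
+O\Big(R^{d+a}+R^{-2}\int_{|\xi|<R}|\xi|^2|m|\,d\xi\Big).\tag{8}
$$
*In particular,*
$$
|\partial^\mu K(x)|\lesssim|x|^{-d-a-|\mu|}\qquad\text{if }a>-d.\tag{9}
$$

*Proof.* Fix an even smooth function $0\le\chi\le1$, supported in $|\xi|<1$ and equal to $1$ on $|\xi|\le1/2$. For a fixed $R>0$, write $m=m_0+m_1$ with $m_0=\chi(\cdot/R)m$, and put $K_i=\mathcal F^{-1}m_i$.

*High frequencies.* Take $N\in\mathbb N$ with $N>d+a+|\mu|$. By Leibniz's rule, uniformly in $R$,
$$
|\partial_j^N(\xi^\mu m_1)|\lesssim|\xi|^{a+|\mu|-N}\,\mathbf 1_{|\xi|\ge R/2}.
$$
The right side has integral $O(R^{d+a+|\mu|-N})$. By (7), every $\partial^\mu K_1$ is continuous off the origin, and $|x|^{|\mu|}|\partial^\mu K_1(x)|\lesssim R^{d+a}$ on $|x|=1/R$.

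*Low frequencies.* Since $m_0$ is even, $K_0(x)=(2\pi)^{-d}\int\cos(x\cdot\xi)\,m_0\,d\xi$. This is a smooth function. If $|x||\xi|\le1$, then
$$
\big|\,|x|^{|\mu|}\partial_x^\mu\cos(x\cdot\xi)-\mathbf 1_{\mu=0}\big|\le|x|^2|\xi|^2 .
$$
For $\mu=0$ this follows from $|\cos v-1|\le v^2$, for $|\mu|=1$ from $|\sin v|\le|v|$, and for $|\mu|\ge2$ it is immediate.

Finally, $\int m_0$ and $\int_{|\xi|<R}m$ differ by $O(R^{d+a})$, because the integrands differ only where $R/2\le|\xi|\le R$. This proves (8). If $a>-d$, every term on the right of (8) is $O(R^{d+a})$, which gives (9). ∎

We can now verify (2). The distribution $\mathcal F^{-1}|\xi|^{2\gamma}$ is radial and homogeneous of degree $-d-2\gamma$. By Lemma 2 it is smooth off the origin, so it has the stated form there. It is supported at the origin exactly when $|\xi|^{2\gamma}$ is a polynomial, that is, when $\gamma\in\mathbb Z_+$.

## 4. Proof of the theorem

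Put $m=m_{\gamma,\sigma}$ and $K=\mathcal F^{-1}m$. By scaling,
$$
P_{\gamma,\sigma}(t,x)=t^{-\sigma-\alpha s}K(t^{-\alpha/(2\beta)}x).
$$
Smoothness thus follows from (6) and Lemma 2. Both $M$ and $Q_\mu$ depend only on $t^{-\alpha/(2\beta)}x$. In (a)–(c) we may therefore take $t=1$, so that
$$
M=|x|^{2\beta},\qquad Q_\mu=M^s|x|^{|\mu|}\partial^\mu K(x).
$$

### Proof of (a)

Iterating (1) gives
$$
m=\sum_{0\le j<N}(-1)^jg(\sigma-j\alpha)|\xi|^{2\gamma+2j\beta}+(-1)^Nm_{\gamma+N\beta,\,\sigma-N\alpha}.
$$
The last symbol lies in $\mathcal S^{2\gamma+2N\beta}$. By (2) and (9),
$$
\Big|\partial^\mu\Big(K(x)-\sum_{0\le j<N}b_j|x|^{-d-2\gamma-2j\beta}\Big)\Big|\lesssim|x|^{-d-2\gamma-2N\beta-|\mu|}.
$$
Both claims follow. ∎

### Proof of (b)

Read (1) backwards: $e_\sigma=\lambda^{-1}\big(g(\sigma+\alpha)-e_{\sigma+\alpha}\big)$. Apply this $k$ times. Since $g(\sigma+j\alpha)=0$ for $1\le j<k$, we obtain
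$$
e_\sigma(\lambda)=\lambda^{-k}\big(\kappa+(-1)^ke_{\sigma+k\alpha}(\lambda)\big),\qquad
m=\kappa|\xi|^{2\gamma-2k\beta}+(-1)^km_{\gamma-k\beta,\,\sigma+k\alpha}.\tag{10}
$$
Hence $|e_\sigma(\lambda)|\lesssim(1+\lambda)^{-k}$ for $\lambda>0$, and $m\in\mathcal S^{2\gamma-2k\beta}$.

Apply (8) with $a=2\gamma-2k\beta$ and multiply by $M^s$. The substitution $\lambda=|\xi|^{2\beta}$ turns $(2\pi)^{-d}|\xi|^{2\gamma}d\xi$ into $\omega\lambda^{s-1}d\lambda$. With $u=s+1/\beta$, the error term becomes
$$
O\Big(M^k+M^u\int_0^{1/M}\frac{\lambda^{u-1}}{(1+\lambda)^k}\,d\lambda\Big)=O(\Phi_u(M))\qquad(M\le1).
$$
Therefore
$$
Q_\mu=\mathbf 1_{\mu=0}\;\omega M^s\int_0^{1/M}\lambda^{s-1}e_\sigma(\lambda)\,d\lambda+O\big(\Phi_{s+1/\beta}(M)\big).\tag{11}
$$
This proves the bound for $\mu\ne0$.

Now let $\mu=0$ and $M\to0$. If $s\le k$, the error in (11) is $o(\Phi_s(M))$.

- If $s<k$, the integral in (11) tends to the left side of (5) at $u=s$. That side is holomorphic on $0<\operatorname{Re}u<k$, so (5) holds on this whole strip. This gives $L$.
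- If $s=k$, then (10) and (4) give $\lambda^{s-1}e_\sigma(\lambda)=\kappa/\lambda+O(\lambda^{-2})$ for $\lambda\ge1$. So the integral in (11) equals $\kappa|\ln M|+O(1)$.
- If $s>k$, take $0<\eta<\min(1,s-k)$. By (6), the last symbol in (10) lies in $\mathcal S^a$ with $a=2\gamma-2(k+\eta)\beta>-d$. By (2) and (9), $Q_0=\kappa A(\gamma-k\beta)M^k+O(M^{k+\eta})$.

This proves the limit. The bound $|Q_0|\lesssim\Phi_s(M)$ on all of $M\le1$ follows by continuity. ∎

### Proof of (c)

For $\gamma\in\mathbb Z_+$, $(-\Delta)^\gamma$ is a differential operator, so we may assume $\gamma=0$. Put $n=|\mu|$ and $q=2\beta/\alpha>1$. The function
$$
f(\xi)=\xi^\mu e_\sigma\big((\xi_1^2+\dots+\xi_d^2)^\beta\big)
$$
is entire. We apply (7) to $f$ and optimize over integers $N>n+d$. In this proof, constants do not depend on $N$.

Choose $\eta\in(0,1)$ so small that
$$
\lambda=(|\xi|^2+2w\xi_j+w^2)^\beta
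$$
lies in $\Sigma$ whenever $\xi\in\mathbb R^d\setminus\{0\}$, $w\in\mathbb C$ and $|w|\le\eta|\xi|$. For real $\xi$, put
$$
r=r(\xi)=\max(\eta|\xi|,\,N^{1/q}),
$$
and replace $\xi_j$ by $\xi_j+w$ with $|w|=r$. The resulting point has norm at most $2r/\eta$.

If $r=\eta|\xi|$, then $\lambda\in\Sigma$. Otherwise $r=N^{1/q}$, and $|\lambda|^{1/\alpha}\le(2/\eta)^qN$. In both cases (4) gives $|f|\le C^Nr^n$ on this circle. Cauchy's inequality yields $|\partial_j^Nf(\xi)|\le C^NN!\,r^{n-N}$. Substituting $\xi=N^{1/q}y$ and using $N-n\ge d+1$, we get
$$
\|\partial_j^Nf\|_1\le C^NN!\,N^{(n+d-N)/q}\int_{\mathbb R^d}\max(\eta|y|,1)^{-d-1}dy\le\big(C_1N^{1-1/q}\big)^N .
$$
By (7),
$$
|\partial^\mu K(x)|\le\big(C_2N^{1-1/q}/|x|\big)^N .
$$
For large $|x|$, take $N=\big\lfloor(|x|/(eC_2))^{q/(q-1)}\big\rfloor$. Then $|\partial^\mu K(x)|\le e^{-N}$. Since $|x|^{q/(q-1)}=M^{1/(2\beta-\alpha)}$, this proves (c) for large $M$, after decreasing $c$ to absorb the factor $|x|^{d+n}$. On the remaining compact range, use continuity. ∎

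### Proof of (d)

*Integrability.* Let $\gamma<k\beta$, and let $K^\circ$ be the function that represents $K$ off the origin. At $t=1$ we have $K^\circ=|x|^{-d}M^{-\gamma/\beta}Q_0$.

This function is integrable near $0$ by (b), since $\gamma/\beta<\min(s,k)$. It is integrable near infinity by (a), since $Q_0=O(1)$ always and $Q_0=O(1/M)$ when $\gamma=0$.

The distribution $K-K^\circ$ is supported at the origin, so $m-\mathcal FK^\circ$ is a polynomial. This polynomial tends to $0$ at infinity, by (10) and the Riemann–Lebesgue lemma. Hence $K=K^\circ\in L^1$.

*Time derivatives.* We claim that for $\tau,t,t'>0$ and $x\ne0$,
$$
I^\tau p(t,x)=P_{0,-\tau}(t,x),\qquad
P_{0,\sigma}(t',x)-P_{0,\sigma}(t,x)=\int_t^{t'}P_{0,\sigma+1}(r,x)\,dr.\tag{12}
$$
The same identities hold for the Fourier transforms
$$
\mathcal FP_{0,\sigma}(t,\xi)=\sum_{j\ge0}(-|\xi|^{2\beta})^j\,\frac{t^{j\alpha-\sigma}}{\Gamma(1+j\alpha-\sigma)},
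$$
by termwise integration. Since $\|P_{0,\sigma}(t,\cdot)\|_1=Ct^{-\sigma}$, Fubini's theorem and uniqueness of the Fourier transform give (12) for almost every $x$.

By (9) with $a=0$, we have $|P_{0,\sigma}(t,x)|\lesssim t^{-\sigma}|x|^{-d}$. By dominated convergence, both sides of each identity are continuous in $x\ne0$. So (12) holds for every $x\ne0$. Consequently
$$
\mathbb D_t^\sigma p=\partial_t^{\,l}P_{0,\sigma-l}=P_{0,\sigma}.
$$

Finally, (3) is the inverse Fourier transform of (1), taken with $\sigma+\alpha$ in place of $\sigma$ and $\lambda=t^\alpha|\xi|^{2\beta}$, and multiplied by $t^{-\sigma-\alpha}$. ∎

## 5. The statements of Kim and Lim

This section only substitutes parameters into the theorem. Part (d) gives an integrable $p(t,\cdot)$ with $\mathcal Fp=E_\alpha(-t^\alpha|\xi|^{2\beta})$. Theorem 2.1(i) of [KL] is part (c).

### Theorem 2.1(ii)–(vi) of [KL]

In our notation, each of these assertions says that $|Q_0|\sim M^{-N}$ and $|Q_\mu|\lesssim M^{-N}$ as $M\to\infty$, with $N\in\{0,1\}$ as in the table below. Here $\sim$ denotes two-sided bounds. By (2),
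$$
b_0=0\iff\gamma\in\mathbb Z_+\ \text{ or }\ \sigma\in\mathbb N,\qquad
b_1=0\iff\gamma+\beta\in\mathbb N\ \text{ or }\ \sigma-\alpha\in\mathbb N .
$$
In every row with $N=1$ we have $b_0=0$. So (a) gives all the upper bounds, and shows that the lower bound holds if and only if $b_N\ne0$.

| Item | Hypotheses | $N$ | The lower bound fails exactly when |
|---|---|---|---|
| (ii) | $\alpha=1$, $\sigma=0$, $\beta\notin\mathbb N$, $\gamma\notin\mathbb Z_+$ | 0 | never |
| (ii) | $\alpha=1$, $\sigma=0$, $\beta\notin\mathbb N$, $\gamma\in\mathbb Z_+$ | 1 | never |
| (iii) | $\gamma\in(0,\beta)\setminus\mathbb N$ | 0 | $\sigma\in\mathbb N$ |
| (iv) | $\beta\notin\mathbb N$, $\gamma\in[0,\beta)\cap\mathbb Z_+$ | 1 | $\sigma-\alpha\in\mathbb N$ |
| (v), (vi) | $\gamma=\beta$, with $\beta\notin\mathbb N$ and $\sigma\notin\mathbb N$ | 0 | never |
| (v), (vi) | $\gamma=\beta$, with $\beta\in\mathbb N$ or $\sigma\in\mathbb N$ | 1 | $2\beta\in\mathbb N$ or $\sigma-\alpha\in\mathbb N$ |

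In the exceptional cases, the first nonzero $b_j$ gives the true order. If all $b_j$ vanish, the decay is faster than every power.

### Theorem 2.3 of [KL]

Let $\ell=1+|\ln M|$ and $n=|\mu|\ge1$. In the original variables, the bounds in (b) read
$$
|P_{\gamma,\sigma}|\lesssim
\begin{cases}
t^{-\sigma-\frac{\alpha(d+2\gamma)}{2\beta}},&\gamma<k\beta-\frac d2,\\
t^{-\sigma-k\alpha}\,\ell,&\gamma=k\beta-\frac d2,\\
|x|^{-d-2\gamma+2k\beta}\,t^{-\sigma-k\alpha},&\gamma>k\beta-\frac d2,
\end{cases}
$$
$$
|\partial_x^\mu P_{\gamma,\sigma}|\lesssim
\begin{cases}
|x|^{2-n}\,t^{-\sigma-\frac{\alpha(d+2\gamma+2)}{2\beta}},&\gamma<k\beta-\frac d2-1,\\
|x|^{2-n}\,t^{-\sigma-k\alpha}\,\ell,&\gamma=k\beta-\frac d2-1,\\
|x|^{-d-2\gamma+2k\beta-n}\,t^{-\sigma-k\alpha},&\gamma>k\beta-\frac d2-1.
\end{cases}
$$
The first bound is two-sided as $M\to0$ if and only if $L\ne0$. With the following choices of $k$, these are exactly the formulas of [KL].

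| Item | Hypotheses | Apply (b) with | The lower bound fails exactly when |
|---|---|---|---|
| (i) | $\gamma<\beta$, $\sigma+\alpha\notin\mathbb N$ | $k=1$ | $s<1$ and $\sigma+\alpha s\in\mathbb N$ |
| (ii) | $\gamma<\beta$, $\sigma+\alpha\in\mathbb N$ | $k=2$ | $s\in(0,2)\setminus\{1\}$ and $\sigma+\alpha s\in\mathbb N$; or $s\ge2$ and $\alpha=1$ |
| (iii) | $\alpha=1$, $\sigma=0$ | any $k>s+1/\beta$ | never, since $L=\omega\Gamma(s)$ |
| (iv), (v) | $\gamma=\beta$ | $k=1$, for $P_{0,\sigma+\alpha}$ | $\sigma+\alpha+\alpha\min\big(1,\frac d{2\beta}\big)\in\mathbb N$ |

The last row uses $P_{\beta,\sigma}=-P_{0,\sigma+\alpha}$ for $x\neq0$, which follows from (3). Neither table restricts the dimension.

### Theorem 2.4 of [KL]

This theorem asserts the upper bounds on the whole regions $M\ge1$ and $M\le1$. Parts (a)–(c) were proved in that form.
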